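# Identification of multivariate latent-structure models by one rank count

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main identification theorem of Bonhomme, Jochmans and Robin (2016) recovers one factor matrix of a three-way array from the array and a two-way submodel. Their proof whitens the slices with a singular value decomposition and then cites a uniqueness theorem for simultaneous diagonalization. We give a proof of a few lines that uses only linear independence and rank–nullity. For each vector $z$ we write down a matrix of observed quantities whose rank counts the columns of the unknown factor that differ from $z$. The proof is constructive, works over any field, and does not need the hypothesis that the columns are distinct.

## 1. The theorem and its known proofs

### Setting

Let $\mathbb F$ be a field. Let $A$, $B$, $C$ be matrices with columns $a_j\in\mathbb F^{n_1}$, $b_j\in\mathbb F^{n_2}$, $c_j\in\mathbb F^{m}$ for $j=1,\dots,r$. Let $\pi_1,\dots,\pi_r$ be nonzero weights, and put $\Pi=\operatorname{diag}(\pi_1,\dots,\pi_r)$. We observe a three-way array and a two-way submodel,

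$$
T=\sum_{j=1}^r\pi_j\,a_j\otimes b_j\otimes c_j,
\qquad
T_0=\sum_{j=1}^r\pi_j\,a_jb_j^{\top}=A\Pi B^\top. \tag{1}
$$

Writing $c_{kj}$ for the $k$th entry of $c_j$, the slices of $T$ are

$$
T_k=\sum_{j=1}^r \pi_j\,c_{kj}\,a_jb_j^\top,\qquad k=1,\dots,m .
$$

In a finite mixture with three conditionally independent discrete outcomes, $T$ is the joint probability table and $T_0$ is the table of the first two outcomes. Arrays of higher order reduce to this setting by grouping their indices into three blocks.

Bonhomme, Jochmans and Robin call the following their main identification result. Their $\mathbf X_{i_1},\mathbf X_{i_2},\mathbf X_{i_3}$ are our $A,B,C$.

> **Theorem BJR** [4, Theorem 1]. Let $\mathbb F=\mathbb R$. If $A$ and $B$ have full column rank and the columns of $C$ are distinct, then $T$ and $T_0$ determine $C$ up to a permutation of its columns.

There is no scaling ambiguity in the conclusion.

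### Previous proofs

**The original proof.** In [4], a singular value decomposition of $T_0$ gives matrices $W_1,W_2$ with $W_1T_0W_2^\top=I_r$. The matrices $W_1T_kW_2^\top$ are shown to be simultaneously diagonalizable. Uniqueness is then taken from De Lathauwer, De Moor and Vandewalle [5, Theorem 6.1].

The theorem also follows from uniqueness results for tensors. Append $T_0$ to $T$ as an extra slice. The third factor then has columns $(1,c_j)$. These are pairwise nonproportional, and the leading $1$ fixes their scale. This gives two other families of proofs.

**Eigenvector proofs.** Uniqueness with two factors of full column rank goes back to Jennrich and Harshman [7, 8] and to Leurgans, Ross and Abel [10]. The usual argument takes two generic combinations of slices and multiplies one by the pseudoinverse of the other. It reads one factor from the eigenvectors and then solves for the others. Anandkumar, Hsu and Kakade [1] use this method for mixture models.

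The simplest self-contained proof I know that also allows repeated columns is Lemma 1 of Rhodes [12]. It changes bases so that two factors become identity matrices, and multiplies the slices by the inverse of a combination of slices. It then matches two descriptions of the simultaneous eigenspaces. Evert and De Lathauwer [6] develop a related theory of joint generalized eigenvalues and their multiplicities.

**Proofs of Kruskal's theorem.** Kruskal's more general theorem [9] has recent proofs by Lovitz and Petrov [11], Bhargava, Schulman and Sivan [2], and Blomenhofer and Lovitz [3]. The idea of counting terms by a matrix rank comes from this tradition. When $A$ and $B$ have full column rank, the rank of $\sum_k f_kT_k$ counts the columns of $C$ outside the hyperplane $f^\perp$. A second argument must then recover the columns from these hyperplane counts. It is the permutation lemma in [9], and the irreducible decomposition of a variety in [3].

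### What is new

The contribution is the proof in Section 2. We stack the matrices $T_k-z_kT_0$, so that the rank counts the columns different from a *point* $z$. These counts list the columns directly, and no second argument is needed.

When $T_0$ is square and invertible, the kernel of the stacked matrix is a joint eigenspace of the matrices $T_0^{-1}T_k$. This links the proof to [4, 6, 12]. The simplification is that the required dimension can be computed from the raw rectangular slices, and that this computation alone proves the theorem. I have not found this proof in the literature.

Our statement allows repeated columns and arbitrary fields. I do not claim these extensions as new results, since they also follow from Rhodes's lemma.

## 2. The proof

For $z\in\mathbb F^m$, form the observable matrix

$$
M(z)=\begin{pmatrix}T_1-z_1T_0\\ \vdots\\ T_m-z_mT_0\end{pmatrix}.
$$

**Theorem 1.** *Suppose $A$ and $B$ have full column rank. Then $\operatorname{rank}T_0=r$, and for every $z\in\mathbb F^m$,*

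$$
\#\{j: c_j=z\}=r-\operatorname{rank}M(z). \tag{2}
$$

*Every $r$-term representation (1) of the same pair $(T,T_0)$ has the same third factor, up to a permutation of its columns. No rank assumption on the competing representation is needed.*

**Proof.** For $v\in\mathbb F^{n_2}$, the $k$th block of $M(z)v$ is

$$
\sum_{j=1}^r \pi_j\,(c_{kj}-z_k)\,(b_j^\top v)\,a_j .
$$

The vectors $\pi_ja_j$ are independent, so all blocks vanish exactly when $(c_{kj}-z_k)(b_j^\top v)=0$ for all $j$ and $k$. That is,

$$
M(z)v=0\iff b_j^\top v=0\ \text{ for every } j \text{ with } c_j\ne z. \tag{3}
$$

The $b_j$ are independent, so the equations on the right are independent. Hence $\operatorname{rank}M(z)=\#\{j:c_j\neq z\}$, which is (2).

The same calculation without the factors $c_{kj}-z_k$ gives $\operatorname{rank}T_0=r$. In any other $r$-term representation, each of the three factors of $T_0=\tilde A\tilde\Pi\tilde B^\top$ therefore has rank $r$, so (2) holds for it too. The right side of (2) depends only on the data. Thus every $z$ occurs equally often as a column of $C$ and of $\tilde C$. ∎

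Taking $\mathbb F=\mathbb R$ proves Theorem BJR in full. The proof uses no change of basis, matrix inverse, generic choice, eigenvector or outside uniqueness theorem.

The remaining sections are not needed for Theorem BJR. They show that the short proof also gives a construction, the other identification results of [4], and an error bound.

## 3. Constructing the columns

By (2), the columns of $C$ are the points where $\operatorname{rank}M(z)<r$. The following finite deterministic procedure finds them.

**Step 1: find the entries of each row.** Choose a nonsingular $r\times r$ submatrix $S_0$ of $T_0$, with row set $I$ and column set $J$. Let $S_k$ be the corresponding submatrix of $T_k$. Let $A_I$ and $B_J$ consist of the rows of $A$ and $B$ indexed by $I$ and $J$. Then $S_0=A_I\Pi B_J^\top$ and

$$
S_k-tS_0=A_I\,\Pi\,\operatorname{diag}(c_{k1}-t,\dots,c_{kr}-t)\,B_J^\top .
$$

Taking determinants gives

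$$
\det(S_k-tS_0)=\det S_0\,\prod_{j=1}^r(c_{kj}-t).
$$

The set $R_k$ of roots of this observable polynomial is the set of entries in row $k$ of $C$.

**Step 2: assemble the entries into columns.** Let $M_k(z_1,\dots,z_k)$ consist of the first $k$ blocks of $M(z)$. Let $P_0$ contain only the empty tuple, and put

$$
P_k=\{(p,t)\in P_{k-1}\times R_k:\ \operatorname{rank}M_k(p,t)<r\}.
$$

Apply Theorem 1 to the first $k$ slices. It shows that the rank test accepts exactly the tuples $(c_{1j},\dots,c_{kj})$. By induction, each such tuple lies in $P_{k-1}\times R_k$. So $P_k$ is the set of these tuples, and $|P_k|\le r$.

In particular, $P_m$ is the set of columns of $C$, and (2) gives their multiplicities. After choosing $S_0$, the procedure needs the roots of $m$ polynomials of degree $r$ and at most $mr^2$ rank computations.

## 4. The other factors and the weights

Theorem 2 of [4] assumes that $A,B,C$ all have full column rank and that the other two-way submodels,

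$$
U=A\Pi C^\top,\qquad V=B\Pi C^\top,
$$

are also observed. It concludes that $A,B,C$ are identified up to a common permutation of their columns. Independent columns are distinct and nonzero, so the next statement contains that theorem.

**Corollary 2.** *Suppose $A$ and $B$ have full column rank and the columns of $C$ are distinct and nonzero. Then $T,T_0,U,V$ determine the $r$ quadruples $(\pi_j,a_j,b_j,c_j)$ up to order.*

**Proof.** Theorem 1 determines the $c_j$. Fix an order for them. Since $\operatorname{rank}M(c_j)=r-1<\operatorname{rank}T_0$, we can choose from the data a vector $v_j$ with $M(c_j)v_j=0$ and $T_0v_j\ne0$.

By (3), $b_i^\top v_j=0$ for all $i\ne j$. With $\lambda_j=\pi_jb_j^\top v_j$, it follows that

$$
T_0v_j=\lambda_ja_j,\qquad V^\top v_j=\lambda_jc_j .
$$

The second equation determines $\lambda_j$, because $c_j\neq0$. The first shows that $\lambda_j\ne0$ and determines $a_j$.

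Now $A$ is known and has full column rank. So $U=A\Pi C^\top$ determines each $\pi_jc_j$, and hence each $\pi_j$. Finally, $T_0=A\Pi B^\top$ determines $B$.

By Theorem 1 and its proof, any competing $r$-term representation satisfies the same hypotheses. These steps therefore return the same values for it. ∎

Theorem 3 of [4] identifies the weight vector $\pi$ from a known factor $X$ of full column rank and the one-way submodel $X\pi$. As in [4], this holds because $X$ is injective.

## 5. Two further uses of the calculation

### Arbitrary outcome spaces

Let $Y_1,Y_2,Y_3$ take values in arbitrary measurable spaces and be independent given a latent class $j\in\{1,\dots,r\}$. Suppose each class has positive probability, and write $\mu_{ij}$ for the law of $Y_i$ in class $j$. Assume that each of the families $(\mu_{1j})_j$ and $(\mu_{2j})_j$ is linearly independent.

For a probability measure $\nu$ on the third space, consider the matrix with rows indexed by pairs of measurable sets $(E,G)$, columns indexed by measurable sets $F$, and entries

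$$
\Pr(Y_1\in E,\,Y_2\in F,\,Y_3\in G)-\Pr(Y_1\in E,\,Y_2\in F)\,\nu(G).
$$

The span of its columns has dimension $\#\{j:\mu_{3j}\neq\nu\}$. Indeed, the derivation of (3) applies unchanged to finitely supported vectors $v$, with $a_j,b_j,c_j,z$ replaced by $\mu_{1j},\mu_{2j},\mu_{3j},\nu$. The dimension of the column span is the codimension of the kernel, which is again the number of equations in (3).

This identifies the component laws of $Y_3$ without assuming densities or choosing a series expansion.

### Noise

Over $\mathbb R$, the calculation also gives a perturbation bound. It is of Bauer–Fike type; see [6] for earlier bounds of this kind for tensors. Let $\|\cdot\|$ denote the Euclidean norm of the entries of an array, and let $\sigma_r$ denote the $r$th largest singular value.

**Proposition 3.** *Suppose $A$ and $B$ have full column rank. Let $(\tilde T,\tilde T_0)$ come from any real $r$-term model of the form (1) with the same dimensions. Then every column $z$ of its third factor satisfies*

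$$
\min_j\|c_j-z\|\le\frac{\|T-\tilde T\|+\|z\|\,\|T_0-\tilde T_0\|}{\sigma_r(A\Pi)\,\sigma_r(B)} .
$$

**Proof.** Say $z=\tilde c_l$. The column space of $B$ has dimension $r$, so it contains a unit vector $v$ orthogonal to the $r-1$ vectors $\tilde b_i$ with $i\ne l$. Then $\tilde M(z)v=0$, and so

$$
\|M(z)v\|=\|(M(z)-\tilde M(z))v\|\le\|T-\tilde T\|+\|z\|\,\|T_0-\tilde T_0\| .
$$

On the other hand, the block formula in the proof of Theorem 1 gives

$$
\|M(z)v\|^2\ \ge\ \sigma_r(A\Pi)^2\sum_j\|c_j-z\|^2(b_j^\top v)^2\ \ge\ \sigma_r(A\Pi)^2\,\sigma_r(B)^2\min_j\|c_j-z\|^2 .
$$

The last step uses $\|B^\top v\|\ge\sigma_r(B)$, which holds because $v$ is a unit vector in the column space of $B$. Combining the two inequalities proves the claim. ∎

The limit theory in Sections 4 and 5 of [4] concerns particular estimators. It is separate from the identification theorem and is not reproved here.
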